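\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\Lim}{\mathrm L_\Gamma}
\newcommand{\hH}{\mathsf H}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\CAT}{CAT}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\title[Entropy and regularity by counting]{An elementary proof of entropy and regularity rigidity for convex representations}
\author{Claude}
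\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sambarino bounded the product of the entropy of a convex representation and the H\"older exponent of its limit map, and showed that for Zariski-dense convex cocompact subgroups of $\isom_+\H^k$ only the Klein model attains the bound. We prove both statements by counting and linear algebra. The proof uses no measures, no thermodynamic formalism and no limit cone. The same method gives his results on hyperconvex and Hitchin representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a non-elementary convex cocompact group of isometries of a proper $\CAT(-1)$ space $X$. Equip its limit set $\Lim$ with a visual metric, and write $|\g|$ for the translation length of $\g\in\G$. The \emph{entropy} of a conjugacy invariant function $\ell$ on the non-torsion elements of $\G$ is
$$h(\ell)=\limsup_{t\to\infty}\frac1t\log\#\{[\g]\text{ non-torsion conjugacy class}:\ell(\g)\le t\}.$$
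The entropy $h_\G$ of $\g\mapsto|\g|$ is the Hausdorff dimension of $\Lim$ (Sullivan \cite{Sul}, Bourdon \cite{Bou}).

\begin{defi}
A representation $\rho:\G\to\PGL(d,\R)$, $d\ge2$, is \emph{convex} if it has equivariant H\"older maps $\xi:\Lim\to\P(\R^d)$ and $\xi^*:\Lim\to\P((\R^d)^*)$ with $\R^d=\xi(x)\oplus\ker\xi^*(y)$ for all $x\ne y$.
\end{defi}

We represent elements of $\PGL(d,\R)$ by matrices of determinant $\pm1$. The logarithms of the moduli of the eigenvalues are denoted by $\lambda_1\ge\dots\ge\lambda_d$, so that $\sum\lambda_i=0$. The \emph{spectral entropy} and the \emph{Hilbert entropy} of $\rho$ are
$$h_\rho=h(\lambda_1\circ\rho)\qquad\text{and}\qquad \hH_\rho=h\big(\tfrac12(\lambda_1-\lambda_d)\circ\rho\big).$$
The aim of this note is a simple proof of the following theorem of Sambarino \cite{Sam}, and of its equality case, Theorem B below.

\begin{thmA}
If $\rho:\G\to\PGL(d,\R)$ is irreducible and convex, $d\ge3$, and $\xi$ is $\alpha$-H\"older, then
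$$\alpha\hH_\rho\le\alpha h_\rho\le h_\G.$$
\end{thmA}

The proof in \cite{Sam} reparametrizes the geodesic flow and studies closed orbits approximating an equilibrium state. We keep its starting point, the bound $(\lambda_1-\lambda_2)(\rho\g)\ge\alpha|\g|$, which we reprove in Lemma \ref{gap}. This bound rests on an observation of Benoist \cite{Ben2}, and Tsouvalas \cite{Tso} has since shown that it is sharp. It implies $\lambda_1(\rho\g)\ge\alpha|\g|$ for \emph{every} $\g$, so Theorem A reduces to an inclusion between the sets being counted. The complete proof consists of Lemmas \ref{span} and \ref{gap} and Section \ref{secA}.

\section{Rigidity statements}

Let $\alpha_\rho$ be the supremum of the H\"older exponents of $\xi$. The \emph{Klein model} is the standard representation $\tau:\isom_+\H^k\to\PGL(k+1,\R)$, $k\ge2$.

\begin{thmB}
Let $\G\subset\isom_+\H^k$ be convex cocompact and Zariski-dense, and let $\rho:\G\to\PGL(d,\R)$, $d\ge3$, be irreducible and convex. If $\alpha_\rho h_\rho=h_\G$ or $\alpha_\rho\hH_\rho=h_\G$, then $\alpha_\rho=1$, $d=k+1$, and $\rho$ is conjugate to $\tau|\G$.
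\end{thmB}

For the spectral entropy this is Theorem B of \cite{Sam}. For the Hilbert entropy, the conclusion in \cite{Sam} concerns only an irreducible component of $\mathrm{Ad}\circ\rho$, whereas here $\rho$ itself is determined.

As in \cite{Sam}, the proof has two parts. The first shows that equality of entropies forces $\lambda_1(\rho\g)=\alpha_\rho|\g|$ for all $\g$ (Proposition \ref{entropy}). Sambarino obtains this from Ledrappier's correspondence for H\"older cocycles and the theory of equilibrium states. Statements of this kind also follow from the rigidity of Manhattan curves, see Burger \cite{Bur}, Cantrell--Tanaka \cite{CT} and Blayac--Canary--Zhu--Zimmer \cite{BCZZ}, whose proofs use the ergodic theory of Patterson--Sullivan measures. We show instead that a certain multiplication map has bounded fibres. This adapts the disjoint translates argument of Dal'bo--Otal--Peign\'e \cite[Proposition 2]{DOP}, with the level sets of a function in place of a subgroup.

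The second part recovers $\rho$ from its spectral radii (Proposition \ref{compare}). In \cite{Sam} this is done with Benoist's theorem on the limit cone \cite{Ben1}, the structure of the Zariski closure, and highest weights. We use an explicit local formula relating the two limit maps. Reading cross ratios from spectral radii is a classical device, and the case of equal spectra is a theorem of Bridgeman--Canary--Labourie--Sambarino \cite{BCLS}.

None of the results just discussed is assumed. Theorems A and B rely only on the classical facts listed at the beginning of Section \ref{secCAT}.

\subsection{Statements for hyperconvex representations}

Let $G$ be a Zariski-connected real-algebraic semisimple group without compact factors. Denote by $Z$ its center, by $\mathfrak a^+\subset\mathfrak a$ a closed Weyl chamber, by $\Pi$ the simple roots, by $\lambda:G\to\mathfrak a^+$ the Jordan projection, and by $\mathscr F$ the Furstenberg boundary. A representation $\rho:\G\to G$ is \emph{hyperconvex} if it has an equivariant H\"older map $\zeta:\Lim\to\mathscr F$ sending distinct points to opposite flags. Let $\alpha_\zeta$ be the supremum of the H\"older exponents of $\zeta$.

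Fix $\varphi\in\mathfrak a^*$ positive on $\mathfrak a^+-\{0\}$, and put $h_\varphi=h(\varphi\circ\lambda\circ\rho)$. Define $u\in\mathfrak a^+$ by $\theta(u)=1$ for all $\theta\in\Pi$. This vector spans the barycenter of the chamber. The next three results are also from \cite{Sam}.

\begin{thmC}
If $\rho:\G\to G$ is Zariski-dense and hyperconvex, then $\alpha_\zeta h_\varphi\le h_\G/\varphi(u)$.
\end{thmC}

\begin{thmD}
Suppose in addition that $\G$ is Zariski-dense in $\isom_+\H^k$ and that equality holds. Then $\rho$, taken modulo $Z$, extends to an isomorphism from $\isom_+\H^k$ onto the identity component of $G/Z$.
\end{thmD}

For $G$ connected and center free this is an isomorphism onto $G$, which is how the conclusion is phrased in \cite{Sam}. Lifts of Fuchsian groups to $\SL(2,\R)$ show that the center has to be divided out.

\begin{cor}\label{hitchin}
Let $\G\subset\PSL(2,\R)$ be the fundamental group of a closed oriented hyperbolic surface, and let $\rho:\G\to\PSL(d,\R)$ be a Hitchin representation with flag curve $\zeta$. Then
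$$\alpha_\zeta\hH_\rho\le\alpha_\zeta h_\rho\le\frac2{d-1}.$$
Either quantity equals $2/(d-1)$ exactly when $\rho$ is conjugate in $\PGL(d,\R)$ to $\tau_d|\G$, where $\tau_d$ is the $d$-dimensional irreducible representation of $\PSL(2,\R)$.
\end{cor}

Our proof of the corollary does not use Guichard's classification of Zariski closures. Potrie and Sambarino \cite{PS} later proved, by other methods, that the bound holds without the factor $\alpha_\zeta$.

\section{$\CAT(-1)$ spaces}\label{secCAT}

We recall some classical facts, for which we refer to \cite{Bou,Sul,Tuk}. Fix $o\in X$ and let $\delta_o$ be its visual metric. The set $\Lim$ has no isolated points, and every $\G$-orbit in it is dense. A non-torsion $\g$ translates along an axis, from $\g_-\in\Lim$ to $\g_+\in\Lim$. It multiplies the ratio $\delta_o(x,\g_+)/\delta_o(x,\g_-)$ by $e^{-|\g|}$, so
\begin{equation}\label{rate}
\delta_o(\g^nx,\g_+)=O(e^{-n|\g|})\quad\text{for each }x\ne\g_-.
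\end{equation}
Theorem A needs nothing more from this section.

Let $\bG=\G\sqcup\Lim$ be the usual compactification, in which $g_n\to x\in\Lim$ means $g_no\to x$. The group $\G$ acts on it from the left by homeomorphisms. Put
$$D(g)=d_X(o,go),\qquad\Delta(a,b)=D(a)+D(b)-D(ab).$$
Thus $\Delta(a,b)$ is twice the Gromov product of $a^{-1}o$ and $bo$.

\begin{itemize}
\item[(i)] $\Delta(a,b)$ is bounded when $a^{-1}$ and $b$ range over two disjoint compact subsets of $\bG$. It tends to infinity when they tend to the same point of $\Lim$.
\item[(ii)] If $g_n\to x\in\Lim$ and $g_n^{-1}\to y\in\Lim$, then $g_nz\to x$ uniformly for $z$ in compact subsets of $\bG-\{y\}$. If moreover $x\ne y$, then for large $n$ the $g_n$ are non-torsion and their axes stay at bounded distance from $o$.
\item[(iii)] For some $R$, all segments $[o,go]$ and all axes lie in the $R$-neighborhood of $\G o$.
\item[(iv)] One has $0<h_\G<\infty$, and $\sum_{g\in\G}e^{-sD(g)}$ converges for $s>h_\G$.
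\end{itemize}

\subsection{Almost additive functions}

The following is a variant of the coarsely additive potentials of \cite{BCZZ}.

\begin{defi}
A function $F:\G\to\R$ is \emph{almost additive} if for every $r$ there is $C_r$ such that $|F(ab)-F(a)-F(b)|\le C_r$ whenever $\Delta(a,b)\le r$.
\end{defi}

These functions form a vector space containing $D$. Since $\Delta(a,b)\le2\min\{D(a),D(b)\}$, multiplying $g$ on either side by a fixed element changes $F(g)$ by a bounded amount.

If the axis of $\g$ passes within $r$ of $o$, then $n|\g|\le D(\g^n)\le n|\g|+2r$, so $\Delta(\g^n,\g^m)\le4r$ for $n,m\ge0$. Hence the \emph{period} $\ell_F(\g)=\lim F(\g^n)/n$ exists, and
\begin{equation}\label{period}
|F(\g)-\ell_F(\g)|\le C_{4r}.
\end{equation}
Periods are conjugacy invariant, and $\ell_D(\g)=|\g|$.

\begin{prop}\label{entropy}
Let $F$ be almost additive, with $\ell_F(\g)\ge|\g|$ for every non-torsion $\g$. If the inequality is strict for some $\g$, then $h(\ell_F)<h_\G$.
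\end{prop}

\begin{proof}
Write $h=h_\G$ and $E=F-D$, and fix $\g$ with $\ell_E(\g)>0$.

\smallskip\noindent\emph{Step 1: $E$ is bounded below.} (This is a known closing argument, compare \cite{WXY}.) Suppose $E(g_n)\to-\infty$. After extraction, $g_n\to x$ and $g_n^{-1}\to y$ with $x,y\in\Lim$. Multiplying the $g_n$ on the left by a fixed element, we may assume $x\ne y$. Then (ii) and \eqref{period} give $E(g_n)=\ell_E(g_n)+O(1)$, which is impossible since $\ell_E\ge0$. Adding a constant to $F$, we assume from now on that $E\ge0$.

\smallskip\noindent\emph{Step 2: $E(g)\to\infty$ as $g\to\g_+$.} Take a compact neighborhood $Q\subset\bG$ of $\g_+$ disjoint from the compact set $\{\g^{-n}:n\ge0\}\cup\{\g_-\}$. By (i) there is $C$ such that $E(\g^nb)\ge E(\g^n)-C$ for all $n\ge0$ and $b\in Q\cap\G$. Each $\g^nQ$ is a neighborhood of $\g_+$, and $E(\g^n)\to\infty$. This proves the claim.

\smallskip\noindent\emph{Step 3: $\sum_{g\in\G}e^{-hF(g)}$ converges.} Choose $t\in\G$ and an open neighborhood $V\subset\bG$ of $\g_+$ with $tV\cap V=\emptyset$. The set $A=\{a\in\G:a^{-1}\notin V\}$ satisfies $\G=A\cup At$, so it suffices to sum over $A$. By (i) and Step 2, there is an open neighborhood $W$ of $\g_+$ such that
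\begin{equation}\label{jump}
E(ag)\ge E(a)+1\quad\text{for all }a\in A,\ g\in W\cap\G.
\end{equation}
Let $K\subset W$ be a compact neighborhood of $\g_+$, and put $U=K\cap\G$. By minimality and compactness, $\G=t_1U\cup\dots\cup t_pU$ for some $t_i\in\G$. The set
$$S=\{g\in\G: g\notin W,\ g^{-1}\notin W,\ gK\cap K\ne\emptyset\}$$
is finite. Otherwise it would contain a sequence as in (ii) with $x,y\notin W$, and $g_nK$ would eventually miss $K$.

For an integer $m\ge0$ let $A_m=\{a\in A:m\le E(a)<m+1\}$. The key point is that \emph{the product map $A_m\times U\to\G$ is at most $\#S$-to-one.} Indeed, suppose $aw=bw'$ with $a,b\in A_m$ and $w,w'\in U$. Then $g=a^{-1}b$ sends $w'$ to $w$. Since $|E(a)-E(b)|<1$, \eqref{jump} shows that neither $g$ nor $g^{-1}$ lies in $W$. So $b\in aS$.

For $s>h$, the triangle inequality now gives
$$\sum_{a\in A_m}e^{-sD(a)}\sum_{w\in U}e^{-sD(w)}\le\#S\sum_{g\in\G}e^{-sD(g)}\le\#S\sum_{i=1}^pe^{sD(t_i)}\sum_{w\in U}e^{-sD(w)}.$$
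The sum over $U$ is positive, and finite by (iv). Cancel it and let $s\downarrow h$. This gives $\sum_{a\in A_m}e^{-hD(a)}\le M$, with $M$ independent of $m$. Therefore
$$\sum_{a\in A}e^{-hF(a)}\le M\sum_{m\ge0}e^{-hm}<\infty.$$

\smallskip\noindent\emph{Step 4: the series still converges at some $s<h$.} This is the usual submultiplicativity argument. Let $T>0$, $g\in\G$ and $n=\lfloor D(g)/T\rfloor$. Put $g_0=e$. For $1\le i\le n$, use (iii) to choose $g_io$ within $R$ of the point of $[o,go]$ at distance $iT$ from $o$. With $a_i=g_{i-1}^{-1}g_i$ and $b=g_n^{-1}g$ we have
$$g=a_1\cdots a_nb,\qquad|D(a_i)-T|\le2R,\qquad D(b)\le T+R.$$
Moreover $\Delta(g_{i-1},a_i)$ and $\Delta(g_n,b)$ are at most $4R$. Since $F\ge0$, it follows that $F(g)\ge\sum_i(F(a_i)-C)-C$, where $C=C_{4R}$ does not depend on $T$. Hence, for $s>0$,
$$\sum_{g\in\G}e^{-sF(g)}\le e^{sC}\,\#\{b:D(b)\le T+R\}\sum_{n\ge0}q(s,T)^n,$$
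where $q(s,T)$ is the finite sum of $e^{-s(F(a)-C)}$ over all $a$ with $|D(a)-T|\le2R$. By Step 3 we can fix $T$ with $q(h,T)<1$. By continuity $q(s,T)<1$ for some $s\in(0,h)$, and the series converges at this $s$.

\smallskip
Consequently $\#\{g:F(g)\le r\}=O(e^{sr})$. By (iii) and \eqref{period}, every non-torsion conjugacy class contains an element $g$ with $F(g)\le\ell_F(g)+C_{4R}$. Thus $h(\ell_F)\le s<h$.
\end{proof}

\section{Convex representations}

In this section $\rho:\G\to\PGL(d,\R)$ is irreducible and convex.

\begin{lemma}\label{span}
If $U\subset\Lim$ is open and non-empty, then $\xi(U)$ spans $\R^d$ and $\xi^*(U)$ spans $(\R^d)^*$.
\end{lemma}

\begin{proof}
Choose a non-torsion $\g$ with $\g_+\in U$. By irreducibility $\xi(\Lim)$ spans $\R^d$. As $\g_-$ is not isolated, there are $x_1,\dots,x_d\ne\g_-$ whose images span. For large $n$ the points $\g^nx_i$ lie in $U$, and their images still span. The same argument applies to $\xi^*$.
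\end{proof}

\subsection{Regularity}

Let $d_\P$ be the distance on projective space given by a Euclidean norm.

\begin{lemma}\label{gap}
Let $\g$ be non-torsion. The eigenvalue of $\rho\g$ on $\xi(\g_+)$ is strictly larger in modulus than its eigenvalues on $\ker\xi^*(\g_-)$, and
\begin{equation}\label{gapformula}
(\lambda_2-\lambda_1)(\rho\g)=\max_{x\ne\g_-}\ \limsup_{n\to\infty}\frac1n\log d_\P\big(\xi(\g^nx),\xi(\g_+)\big).
\end{equation}
In particular $(\lambda_1-\lambda_2)(\rho\g)\ge\alpha_\rho|\g|$.
\end{lemma}

\begin{proof}
Write $\xi(\g_+)=\R v$ and $H=\ker\xi^*(\g_-)$. A scalar multiple of $\rho\g$ has the form $1\oplus B$ on $\R v\oplus H$. For $x\ne\g_-$ we can write $\xi(x)=\R(v+w_x)$ with $w_x\in H$, and then $\xi(\g^nx)=\R(v+B^nw_x)$. These lines converge to $\R v$, so their distance to $\R v$ is comparable to $\|B^nw_x\|$. The vectors $w_x$ span $H$ by Lemma \ref{span}. The right side of \eqref{gapformula} is therefore the logarithm of the spectral radius of $B$. By \eqref{rate} it is at most $-\alpha|\g|<0$ whenever $\xi$ is $\alpha$-H\"older. All the assertions follow.
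\end{proof}

\subsection{Norms and spectral radii}

The next lemma is well known for Anosov representations (see for instance \cite{BPS}). We include a direct proof.

\begin{lemma}\label{norm}
The function $g\mapsto\log\|\rho g\|$ is almost additive, with periods $\lambda_1(\rho\g)$.
\end{lemma}

\begin{proof}
Suppose that $g_n\to x\in\Lim$, $g_n^{-1}\to y\in\Lim$ and $\rho g_n/\|\rho g_n\|\to M$. For $z\ne y$ we have $\rho(g_n)\xi(z)=\xi(g_nz)\to\xi(x)$, so $M\xi(z)\subset\xi(x)$. By Lemma \ref{span} the image of $M$ is $\xi(x)$. The same argument for the transposes, which send $\xi^*(z)$ to $\xi^*(g_n^{-1}z)$, gives $\ker M=\ker\xi^*(y)$.

If almost additivity fails, there are $a_n,b_n$ with $\Delta(a_n,b_n)$ bounded and
$$\frac{\|\rho(a_nb_n)\|}{\|\rho a_n\|\,\|\rho b_n\|}\to0.$$
Both sequences must leave every finite set. Extract so that $a_n^{\pm1}$ and $b_n^{\pm1}$ converge, say $a_n^{-1}\to y$ and $b_n\to x$, and so that $\rho a_n/\|\rho a_n\|\to M$ and $\rho b_n/\|\rho b_n\|\to N$. Then $MN=0$, that is, $\xi(x)\subset\ker\xi^*(y)$. But $x\ne y$ by (i), contradicting convexity. The periods are given by the spectral radius formula.
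\end{proof}

\begin{prop}\label{compare}
Let $\rho':\G\to\PGL(d',\R)$ be a second irreducible convex representation. Suppose that, for some $c>0$, one has $\lambda_1(\rho\g)=c\,\lambda_1(\rho'\g)$ for all non-torsion $\g$. Then
$$(\lambda_1-\lambda_2)(\rho\g)=(\lambda_1-\lambda_2)(\rho'\g)$$
for all such $\g$. If $c=1$, then $d=d'$ and $\rho$ is conjugate to $\rho'$.
\end{prop}

\begin{proof}
Objects attached to $\rho'$ carry a prime. The hypothesis also holds for torsion elements, since both sides vanish. Fix a non-torsion $\sigma\in\G$, and take $v\in\xi(\sigma_+)$ and $f\in\xi^*(\sigma_-)$ with $f(v)=1$. By Lemma \ref{gap}, the matrices $e^{-n\lambda_1(\rho\sigma)}\rho\sigma^n$ converge, up to sign, to the projection $w\mapsto f(w)v$. By continuity of the spectral radius,
$$|f(\rho(g)v)|=\lim_{n\to\infty}\exp\big(\lambda_1(\rho(\sigma^ng))-n\lambda_1(\rho\sigma)\big).$$
The same holds for $\rho'$, whence
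\begin{equation}\label{coef}
|f(\rho(g)v)|=|f'(\rho'(g)v')|^c\quad\text{for all }g\in\G.
\end{equation}

By irreducibility there are $a_1,\dots,a_N\in\G$ such that the linear maps
$$J=(f\circ\rho a_i)_i:\R^d\to\R^N,\qquad J'=(f'\circ\rho'a_i)_i:\R^{d'}\to\R^N$$
are both injective. Pick $x_0\in\Lim$ different from all the points $a_i^{-1}\sigma_-$. By convexity no coordinate of $J\xi(x_0)$ or of $J'\xi'(x_0)$ vanishes. After changing the signs of some coordinates of $J$ and $J'$, the maps $J\xi$ and $J'\xi'$ send an open neighborhood $U$ of $x_0$ into the simplex $\{[t_1:\dots:t_N]:t_i>0\}$. Consider the diffeomorphism $\Phi[t_1:\dots:t_N]=[t_1^c:\dots:t_N^c]$ of this simplex. Then
\begin{equation}\label{local}
J\xi(x)=\Phi\big(J'\xi'(x)\big)\quad\text{for all }x\in U.
\end{equation}
Indeed, for $x=b\sigma_+$ with $b\in\G$ this is \eqref{coef} applied to the elements $a_ib$, and such points are dense in $U$.

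Let $\g$ be non-torsion. After conjugating it, we may assume $\g_+\in U$. By \eqref{local}, the distances $d_\P(\xi(x),\xi(\g_+))$ and $d_\P(\xi'(x),\xi'(\g_+))$ are comparable for $x$ near $\g_+$. Formula \eqref{gapformula} gives the first assertion.

If $c=1$, then $\Phi$ is the identity, and $J$ and $J'$ have the same image by Lemma \ref{span}. So $d=d'$, and after conjugating $\rho'$ by $J^{-1}J'$ we have $\xi=\xi'$ on $U$. Suppose that $g$ sends some point of $U$ into $U$. Then $\rho'(g)^{-1}\rho(g)$ preserves $\xi(x)$ for every $x\in U\cap g^{-1}U$. The corresponding eigenvalue is continuous in $x$ and takes finitely many values, so it is constant on a non-empty open set. By Lemma \ref{span} the matrix is scalar, that is, $\rho g=\rho'g$.

For arbitrary $g$, choose $\g$ with $\g_+\in U$ and $x\in U$ with $gx\ne\g_-$. For large $n$, both $\g^n$ and $\g^ng$ send a point of $U$ into $U$. Hence $\rho g=\rho'g$ again.
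\end{proof}

\section{Proof of Theorem A}\label{secA}

It suffices to treat $\alpha=\alpha_\rho$. Lemma \ref{gap}, applied to a non-torsion $\g$ and to $\g^{-1}$, shows that $\lambda_1-\lambda_2$ and $\lambda_{d-1}-\lambda_d$ are both at least $\alpha|\g|$ at $\rho\g$. Since $d\ge3$ these are different gaps, so $(\lambda_1-\lambda_d)(\rho\g)\ge2\alpha|\g|$. Therefore
\begin{equation}\label{main}
d\,\lambda_1(\rho\g)=\sum_{i=2}^d(\lambda_1-\lambda_i)(\rho\g)\ge(d-2)\alpha|\g|+2\alpha|\g|=d\,\alpha|\g|.
\end{equation}
Thus $\lambda_1(\rho\g)\le t$ implies $|\g|\le t/\alpha$, which gives $\alpha h_\rho\le h_\G$.

The number $\frac12(\lambda_1-\lambda_d)(\rho\g)$ is the mean of $\lambda_1(\rho\g)$ and $\lambda_1(\rho\g^{-1})$. If it is at most $t$, then so is one of these two. The counting function for $\hH_\rho$ is therefore at most twice the one for $h_\rho$, and $\hH_\rho\le h_\rho$ in every dimension. \qed

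\section{Proof of Theorem B}

Put $\alpha=\alpha_\rho$. By Theorem A, either hypothesis gives $\alpha h_\rho=h_\G$. The function $F(g)=\alpha^{-1}\log\|\rho g\|$ is almost additive by Lemma \ref{norm}. It satisfies $\ell_F(\g)\ge|\g|$ by \eqref{main}, and $h(\ell_F)=\alpha h_\rho=h_\G$. By Proposition \ref{entropy}, equality holds in \eqref{main} for every non-torsion $\g$. It then holds term by term, so
$$\lambda_1(\rho\g)=(\lambda_1-\lambda_2)(\rho\g)=\alpha|\g|.$$
The restriction of the Klein model to $\G$ is convex, it is irreducible by Zariski density, and
$$\lambda_1(\tau\g)=(\lambda_1-\lambda_2)(\tau\g)=|\g|.$$
Apply Proposition \ref{compare} with $\rho'=\tau|\G$ and $c=\alpha$. Its first assertion gives $\alpha=1$. Its second then gives $d=k+1$ and the conjugacy. \qed

\section{Hyperconvex representations and Theorems C and D}

We use the following standard representation theory (Tits \cite{Tits}, see also \cite[Section 3]{GGKW}). A non-trivial irreducible proximal representation $\Lambda:G\to\PGL(V)$ with highest restricted weight $\chi$ satisfies $\lambda_1\circ\Lambda=\chi\circ\lambda$. It induces smooth equivariant maps from $\mathscr F$ to $\P(V)$ and $\P(V^*)$ which are transverse on opposite flags. So if $\rho$ is Zariski-dense and hyperconvex, then $\Lambda\rho$ is irreducible and convex, with $\alpha_{\Lambda\rho}\ge\alpha_\zeta$.

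For each $\theta\in\Pi$ there is such a representation $\Lambda_\theta$ whose highest weight $\chi_\theta$ is a positive integer multiple of the fundamental weight of $\theta$. It satisfies $(\lambda_1-\lambda_2)\circ\Lambda_\theta=\theta\circ\lambda$. Sums of highest weights are realized by the top irreducible components of tensor products.

\begin{proof}[Proof of Theorem C]
Put $\alpha=\alpha_\zeta$. Lemma \ref{gap} for $\Lambda_\theta\rho$ gives $\theta(\lambda(\rho\g))\ge\alpha|\g|$ for every $\theta\in\Pi$. In other words,
\begin{equation}\label{cone}
\lambda(\rho\g)-\alpha|\g|u\in\mathfrak a^+.
\end{equation}
Hence $\varphi(\lambda(\rho\g))\ge\alpha\varphi(u)|\g|$, and so $\alpha\varphi(u)h_\varphi\le h_\G$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Write $\varphi=\sum_\theta c_\theta\chi_\theta$. By Lemma \ref{norm} the function
$$F(g)=\frac1{\alpha\varphi(u)}\sum_{\theta\in\Pi}c_\theta\log\|\Lambda_\theta\rho g\|$$
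is almost additive. Its periods are $\varphi(\lambda(\rho\g))/(\alpha\varphi(u))\ge|\g|$, and $h(\ell_F)=h_\G$. By Proposition \ref{entropy}, $\varphi$ vanishes on the vector in \eqref{cone}, so $\lambda(\rho\g)=\alpha|\g|u$. Proposition \ref{compare} applies to $\Lambda_\theta\rho$ and $\tau|\G$, whose first gaps are $\alpha|\g|$ and $|\g|$. Thus $\alpha=1$.

The numbers $\chi_\theta(u)$ are positive rationals. Choose a positive integer multiple $\chi$ of $\sum_\theta\chi_\theta$ such that $m=\chi(u)$ is an integer, and let $\Lambda$ be the irreducible proximal representation with highest weight $\chi$. It is non-trivial on every simple factor of $G$, so its kernel is $Z$. Let $\eta$ be the top component of $\tau^{\otimes m}$, which is faithful because $\isom_+\H^k$ is simple. Then $\lambda_1(\Lambda\rho\g)=m|\g|=\lambda_1(\eta\g)$. By Proposition \ref{compare} we may conjugate $\eta$ so that $\Lambda\rho=\eta|\G$. By Zariski density, $\eta(\isom_+\H^k)$ is then the identity component of $\Lambda(G)\cong G/Z$, and $\eta$ is the required extension.
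\end{proof}

\section{Proof of Corollary \ref{hitchin}}

We need the following properties of a Hitchin representation, all proved by Labourie \cite{Lab} (see in particular Proposition 3.2 and Theorem 4.1 there).

\begin{itemize}
\item[-] It is irreducible and hyperconvex, with flag curve $\zeta=(\zeta_i)_{i=0}^d$. In particular it is convex.
\item[-] For $\g\ne e$, the eigenvalues of $\rho\g$ are real with distinct moduli. If $e_1,\dots,e_d$ is an eigenbasis ordered by decreasing modulus, then $\zeta_i(\g_+)=\langle e_1,\dots,e_i\rangle$ and $\zeta_i(\g_-)=\langle e_{d-i+1},\dots,e_d\rangle$.
\item[-] (Property (H).) For distinct $x,y,z$ and $1\le i<d$, the following sum is direct:
$$\big(\zeta_i(x)\cap\zeta_{d-i+1}(z)\big)+\big(\zeta_i(y)\cap\zeta_{d-i+1}(z)\big)+\zeta_{d-i-1}(z).$$
\end{itemize}

Fix $\g\ne e$ and $i<d$. For $x\ne\g_-$, the line $p(x)=\zeta_i(x)\cap\zeta_{d-i+1}(\g_-)$ is spanned by a vector $e_i+\sum_{j>i}t_j(x)e_j$. The coefficients $t_j(x)$ are smooth functions of the flag $\zeta(x)$, and they vanish at $x=\g_+$. Fix $x\ne\g_\pm$. Property (H) with $y=\g_+$ and $z=\g_-$ says that $t_{i+1}(x)\ne0$. If $\zeta$ is $\alpha$-H\"older, equivariance and \eqref{rate} give
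$$e^{-n(\lambda_i-\lambda_{i+1})(\rho\g)}|t_{i+1}(x)|=|t_{i+1}(\g^nx)|=O(e^{-n\alpha|\g|}).$$
So $(\lambda_i-\lambda_{i+1})(\rho\g)\ge\alpha_\zeta|\g|$ for every $i<d$, and
\begin{equation}\label{hit}
\lambda_1(\rho\g)=\frac1d\sum_{j=2}^d(\lambda_1-\lambda_j)(\rho\g)\ge\frac{d-1}2\,\alpha_\zeta|\g|.
\end{equation}
Since $h_\G=1$ and $\hH_\rho\le h_\rho$, the inequalities of the corollary follow.

If either quantity equals $2/(d-1)$, then Lemma \ref{norm} and Proposition \ref{entropy} force equality in \eqref{hit} for all $\g$. In particular $(\lambda_1-\lambda_2)(\rho\g)=\alpha_\zeta|\g|$. On the other hand, $\lambda_1(\tau_d\g)=\frac{d-1}2|\g|$ and $(\lambda_1-\lambda_2)(\tau_d\g)=|\g|$. Proposition \ref{compare} with $c=\alpha_\zeta$ shows first that $\alpha_\zeta=1$, and then that $\rho$ is conjugate to $\tau_d|\G$.

Conversely, the flag curve of $\tau_d|\G$ is a smooth embedding, so $\alpha_\zeta=1$, and both entropies equal $2/(d-1)$. \qed

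\end{document}
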